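# The inner radius of nodal domains: a short proof without capacity or the Remez inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charron and Mangoubi proved that, on a closed manifold of dimension $d\ge3$, every nodal domain of a Laplace eigenfunction contains a ball of radius $c\lambda^{-1/2}(\log\lambda)^{-(d-2)/2}$ about each of its maximum points. We give a short proof that uses only the maximum principle and three classical facts: the gradient estimate, the three-ball inequality and the Donnelly–Fefferman doubling bound. It avoids both the Logunov–Malinnikova Remez inequality and the Georgiev–Mukherjee capacity estimate. With one more barrier, it also gives Charron's recent improvement.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $d\ge3$. Let $u\not\equiv0$ satisfy $\Delta u+\lambda u=0$ with $\lambda>1$. Let $\Omega$ be a nodal domain of $u$, that is, a component of $\{u\ne0\}$. Let $x_0\in\Omega$ be any point with $|u(x_0)|=\max_\Omega|u|$.

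**Theorem 1** (Charron–Mangoubi [2]). *There is $c=c(M,g)>0$ such that*
$$B\bigl(x_0,\;c\,\lambda^{-1/2}(\log\lambda)^{-(d-2)/2}\bigr)\subset\Omega .$$

**Previous results.** Earlier lower bounds for the inner radius, due to Mangoubi [10, 11] and Georgiev [5], lost a power of $\lambda$. The best bound we know of is the following.

**Theorem 2** (Charron [1]). *For $\lambda\ge3$, the radius in Theorem 1 can be replaced by $c\lambda^{-1/2}(\log\log\lambda)^{-1/2}$ if $d=3$, and by $c\lambda^{-1/2}(\log\lambda)^{-(d-3)/2}$ if $d\ge4$.*

Charron also explains why the bound $c\lambda^{-1/2}$ fails in general.

The two proofs of Theorem 1 known to us are those of [2] and [1]. Besides the gradient estimate and the doubling bound, both rest on two substantial theorems.

1. **The Georgiev–Mukherjee estimate** [6] for the capacity of $M\setminus\Omega$ near $x_0$. It is proved with Brownian motion in [6] and with heat kernel estimates in [2].
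2. **The Logunov–Malinnikova Remez inequality** [9], which propagates smallness from arbitrary sets of positive measure. Its proof is a multiscale induction built on the three-ball inequality, quantitative Cauchy uniqueness and the combinatorics of doubling indices.

The proof in [1] also uses two symmetrization theorems for capacity.

**What is new.** The theorems are known; the proof is new. It uses neither of these two results, and it needs no input that the earlier proofs did not already depend on. The first result is replaced by an explicit barrier. The second is replaced by a short descent argument. Section 3 contains the whole proof of Theorem 1. Section 4, which is not needed for Theorem 1, proves Theorem 2.

**The idea.** We attach two numbers to a ball. The number $\varepsilon$ measures the growth of $|u|\mathbf 1_\Omega$, and $\eta$ measures the growth of $\log|u|$. By passing to a smaller ball, chosen by pigeonholing, we can improve either number at the expense of the other. Roughly,
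$$(\varepsilon,\eta)\to(n^{d-2}\varepsilon,\ \eta/n),\qquad\qquad(\varepsilon,\eta)\to(\varepsilon/K,\ \eta\log K).$$
The first move has polynomial cost, while the second has only logarithmic cost. Alternating them drives $\varepsilon$ to zero while $\eta$ stays bounded. This is impossible where $|u|$ is much larger than $\max_\Omega|u|$.

**Credit.** From [2] we keep the plan of bounding $|u|$ near $x_0$ by playing doubly exponential growth against the doubling bound. Our first move is a pigeonhole form of the chain of balls in [2], which resembles an argument of Domar. Lemma 3 is a version of Hadamard's three-spheres theorem for subharmonic functions, proved with a Hopf-type barrier. In Section 4, the idea of placing one ball in each of many thin annuli is Charron's [1].

## 2. Notation and classical facts

Balls are closed geodesic balls. All constants depend only on $(M,g)$. Normalize $u$ so that $u(x_0)=1$; then $0<u\le1$ in $\Omega$. The function $v=u\mathbf 1_\Omega$ is continuous on $M$, and $0\le v\le1$. Put
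$$V(x,r)=\max_{B(x,r)}v,\qquad m(x,r)=\max_{B(x,r)}\log|u|,\qquad m(x)=m(x,0)=\log|u(x)|.$$

There are $r_0\in(0,1]$ and $C_0\ge1$ such that the following hold for all $x\in M$ and $0<r\le r_0\lambda^{-1/2}$.

**(G) Gradient estimate** [7, Theorem 6.2]:
$$\max_{B(x,r)}|\nabla u|\le C_0\,r^{-1}e^{m(x,2r)}.$$

**(T) Three-ball inequality** [4]: for every $K\ge2$,
$$m(x,r)-m(x,r/K)\le C_0\log K\cdot\bigl(m(x,2r)-m(x,r)+1\bigr).$$

**(D) Doubling bound** [3, Theorem 4.2]:
$$m(x,2r)-m(x,r)\le C_0\sqrt\lambda .$$

Inequality (T) is the usual almost-convexity of $m(x,r)$ in $\log r$. The appendix recalls how this form follows from the $L^2$ form in [4].

We also take $r_0$ so small that $\rho=\operatorname{dist}(x,\cdot)$ is smooth and satisfies $|\Delta\rho-(d-1)/\rho|\le1$ for $0<\rho\le r_0$. Put $\varepsilon_*=(r_0/8)^2$. If $\lambda r^2\le\varepsilon_*$, then all these facts apply at radii up to $8r$.

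## 3. Proof of Theorem 1

**Definition.** Let $0<\varepsilon\le\varepsilon_*$ and $\eta>0$. A ball $B(z,r)$ with $r>0$ is *$\varepsilon$-flat* if
$$\lambda r^2\le\varepsilon\qquad\text{and}\qquad0<V(z,6r)\le e^{\varepsilon}\,V(z,r).$$
It is an *$(\varepsilon,\eta)$-ball* if in addition
$$m(z)\ge1\qquad\text{and}\qquad m(z,6r)\le e^{\eta}\,m(z).$$

We will show that there are no $(\varepsilon_0,1)$-balls for some constant $\varepsilon_0>0$.

### 3.1. A barrier

We use the maximum principle in the following form.

**(MP)** *If $\psi$ is smooth and $\Delta\psi>\lambda v$ in an open set, then $v+\psi$ has no local maximum there.*

Indeed, in $\Omega$ we have $\Delta(v+\psi)>0$. At a point outside $\Omega$, the function $v$ takes its minimum value $0$. A local maximum of $v+\psi$ there would therefore be a local maximum of $\psi$, contradicting $\Delta\psi>0$.

Given $x\in M$ and $0<r\le r_0/8$, let $\rho=\operatorname{dist}(x,\cdot)$ and
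$$\phi_x=A\int_{\rho/r}^{3}t^{1-d}e^{-t}\,dt\qquad(0<\rho\le7r).$$
Then
$$\Delta\phi_x=\frac A{r^2}\Bigl(\frac\rho r\Bigr)^{1-d}e^{-\rho/r}\Bigl[1+r\Bigl(\frac{d-1}\rho-\Delta\rho\Bigr)\Bigr],$$
and the square bracket is at least $\frac12$. So we can fix $A=A(d)\ge1$ such that
$$\Delta\phi_x\ge\frac2{r^2},\qquad\phi_x\le A\Bigl(\frac r\rho\Bigr)^{d-2},\qquad\phi_x\ge2\ \text{ if }\rho\le2r,\qquad\phi_x\le0\ \text{ if }\rho\ge3r.\tag{1}$$

**Lemma 3.** *If $B(z,r)$ is $\varepsilon$-flat, $x\in B(z,r)$ and $0<s\le r$, then*
$$V(x,s)\ge\bigl(1-A\varepsilon(r/s)^{d-2}\bigr)\,V(z,6r).$$

*Proof.* Let $S=V(z,6r)$. By flatness there is $p\in B(z,r)$ with $v(p)\ge(1-\varepsilon)S$. If $p\in B(x,s)$, we are done.

Otherwise $s<\rho(p)\le2r$. Consider $w=v+\varepsilon S\phi_x$ on the annulus $s\le\rho\le3r$, which lies in $B(z,6r)$. There $\Delta(\varepsilon S\phi_x)\ge2\lambda S>\lambda v$, so $w$ attains its maximum on the boundary by (MP). By (1), $w(p)>S$, while $w\le S$ on the outer sphere. Hence $w>S$ somewhere on the inner sphere. This gives $V(x,s)+\varepsilon SA(r/s)^{d-2}>S$. ∎

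**Lemma 4.** *There is a constant $c_1>0$ such that every $(\varepsilon,\eta)$-ball $B(z,r)$ satisfies*
$$e^{(d-2)\,m(z,6r)}\ge c_1/\varepsilon .$$

*Proof.* Let $L=m(z,6r)$ and $s=r/(C_0e^L)$. Since $|u(z)|\ge e$, (G) gives $|u|\ge e-1>1$ on $B(z,s)$. So this ball misses $\Omega$, and $V(z,s)=0$. Lemma 3 now gives $A\varepsilon(C_0e^L)^{d-2}\ge1$. ∎

### 3.2. Two moves

Put $C_1=2\cdot6^{d-2}A$.

**Lemma 5 (improving $\eta$).** *Let $n\ge1$ be an integer, and suppose $\varepsilon':=C_1n^{d-2}\varepsilon\le\varepsilon_*$. If there is an $(\varepsilon,\eta)$-ball, then there is an $(\varepsilon',\eta/n)$-ball.*

*Proof.* Let $B(z,r)$ be an $(\varepsilon,\eta)$-ball, and put $m_j=m(z,jr/n)$. Then
$$1\le m_0\le m_1\le\dots\le m_n\le e^\eta m_0,$$
so $m_{j+1}\le e^{\eta/n}m_j$ for some $0\le j<n$. Choose $x\in B(z,jr/n)$ with $m(x)=m_j$, and let $s=r/(6n)$. Then $m(x)\ge1$ and
$$m(x,6s)\le m_{j+1}\le e^{\eta/n}m(x).$$
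The ball $B(x,s)$ is $\varepsilon'$-flat, because Lemma 3 gives $V(x,s)>0$ and
$$V(x,s)\ge(1-\varepsilon'/2)\,V(z,6r)\ge e^{-\varepsilon'}V(x,6s).\qquad∎$$

**Lemma 6 (improving $\varepsilon$).** *Let $n$ and $K$ be positive integers with*
$$n\ge2+4C_0\log(14K).\tag{2}$$
*If there is an $(\varepsilon,1/n)$-ball $B(z,r)$ with $m(z,6r)\ge n$, then there is an $(\varepsilon/K,1)$-ball.*

*Proof.* Put $V_j=V(z,r+jr/K)$. Then
$$0<V_0\le V_1\le\dots\le V_K\le e^\varepsilon V_0,$$
so $V_{j+1}\le e^{\varepsilon/K}V_j$ for some $0\le j<K$. Choose $y\in B(z,r+jr/K)$ with $v(y)=V_j$. Let $s=r/(7K)$, and choose $x\in B(y,s)$ with $m(x)=m(y,s)$. We claim that $B(x,s)$ is an $(\varepsilon/K,1)$-ball.

We have $\lambda s^2\le\varepsilon/K$. Since $B(x,6s)\subset B(y,r/K)$ and $y\in B(x,s)$,
$$0<V(x,6s)\le V_{j+1}\le e^{\varepsilon/K}v(y)\le e^{\varepsilon/K}V(x,s).$$
So $B(x,s)$ is $\varepsilon/K$-flat.

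Let $L=m(z,6r)\ge n$. Since $\operatorname{dist}(y,z)\le2r$,
$$L-L/n\le m(z)\le m(y,2r)\le m(y,4r)\le L.$$
Apply (T) at $y$ with the radii $s$, $2r$, $4r$. Using $1\le L/n$ and then (2), we get
$$L-m(x)\le\frac Ln+\bigl(m(y,2r)-m(y,s)\bigr)\le\frac Ln+C_0\log(14K)\,\frac{2L}n\le\frac L2 .$$
Hence $m(x)\ge L/2\ge1$ and $m(x,6s)\le L\le e\,m(x)$. ∎

### 3.3. The descent

**Proposition 7.** *There is $\varepsilon_0=\varepsilon_0(M,g)\in(0,\varepsilon_*]$ for which no $(\varepsilon_0,1)$-ball exists.*

*Proof.* Fix $n$ so large that (2) holds with $K=\lceil2C_1n^{d-2}\rceil$. This is possible because $\log K=O(\log n)$. Define $\varepsilon_0$ by
$$C_1n^{d-2}\varepsilon_0=\min\bigl(\varepsilon_*,\ c_1e^{-(d-2)n}\bigr).$$

Suppose there is an $(\varepsilon,1)$-ball with $\varepsilon\le\varepsilon_0$. Lemma 5 gives a $(C_1n^{d-2}\varepsilon,\,1/n)$-ball $B(z,r)$. By Lemma 4, it satisfies $m(z,6r)\ge n$. Lemma 6 then gives a $(C_1n^{d-2}\varepsilon/K,\,1)$-ball, which is an $(\varepsilon/2,1)$-ball.

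Thus one $(\varepsilon_0,1)$-ball would produce $(2^{-k}\varepsilon_0,1)$-balls for all $k$. By Lemma 4, $u$ would be unbounded on the compact manifold $M$. ∎

### 3.4. Conclusion

Let
$$N=\bigl\lceil\log(1+3C_0\sqrt\lambda)\bigr\rceil.\tag{3}$$
The spectrum is discrete, so the eigenvalues $\lambda>1$ are bounded away from $1$, and $N\le C\log\lambda$. Define $\varepsilon$ and $r$ by
$$\lambda r^2=\varepsilon=\frac{\varepsilon_0}{C_1N^{d-2}}.$$
Then $r\ge c\lambda^{-1/2}(\log\lambda)^{-(d-2)/2}$.

Choose $z\in B(x_0,r)$ with $m(z)=m(x_0,r)$. The ball $B(z,r)$ contains $x_0$, so $V(z,r)=V(z,6r)=1$ and the ball is $\varepsilon$-flat.

Suppose $m(z)\ge1$. Three applications of (D) give
$$m(z,6r)\le m(x_0,8r)\le m(z)+3C_0\sqrt\lambda\le e^Nm(z),$$
so $B(z,r)$ is an $(\varepsilon,N)$-ball. Lemma 5 with $n=N$ produces an $(\varepsilon_0,1)$-ball, contradicting Proposition 7.

Therefore $|u|<e$ on $B(x_0,r)$. By (G), $|\nabla u|\le2eC_0/r$ on $B(x_0,r/2)$. Since $u(x_0)=1$, it follows that $u\ge\frac12$ on $B\bigl(x_0,r/(4eC_0)\bigr)$. This ball is connected and contains $x_0$, so it lies in $\Omega$. This proves Theorem 1. ∎

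## 4. Proof of Theorem 2

We replace the last use of Lemma 5 by an average of barriers. Keep $N$ from (3). Put $\gamma=\log(5N)$ if $d=3$, and $\gamma=N^{d-3}$ if $d\ge4$.

**Claim.** *There is a constant $c_2>0$ such that, if $\varepsilon:=\lambda r^2\le\varepsilon_0$ and $m(x_0,r)\ge2$, then $\varepsilon\ge c_2/\gamma$.*

Given the claim, take $\lambda r^2=\min(\varepsilon_0,c_2)/(2\gamma)$. Then $|u|<e^2$ on $B(x_0,r)$, and (G) gives $B(x_0,cr)\subset\Omega$ as before. This is Theorem 2.

*Proof of the claim.* Let $t_j=r+jr/(5N)$ and $m_j=m(x_0,t_j)$ for $0\le j\le5N$. By (D), $m_{5N}\le e^Nm_0$. So at most $4N$ of the $5N$ ratios $m_{j+1}/m_j$ exceed $e^{1/4}$. Choose a set $J$ of $N$ indices with $m_{j+1}\le e^{1/4}m_j$.

For $j\in J$, let $z_j$ maximize $|u|$ on the sphere $\partial B(x_0,t_j)$. The functions $\pm u+\lambda e^{m_j}\operatorname{dist}(x_0,\cdot)^2$ are subharmonic in $B(x_0,t_j)$, so
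$$e^{m_j}\le|u(z_j)|+4\varepsilon e^{m_j}.$$
As $\varepsilon\le1/64$, this gives $m(z_j)\ge m_j-1\ge m_j/2\ge1$. With $s=r/(30N)$ we get
$$m(z_j,6s)\le m_{j+1}\le2e^{1/4}m(z_j)\le e\,m(z_j).$$
By Proposition 7, $B(z_j,s)$ is not $\varepsilon_0$-flat. Since $\lambda s^2\le\varepsilon_0$ and $v\le1$, it follows that
$$V(z_j,s)\le e^{-\varepsilon_0}\qquad(j\in J).\tag{4}$$

Using the barriers (1) with radius $r$, consider
$$w=v+\frac\varepsilon N\sum_{i\in J}\phi_{z_i}\qquad\text{on the closure of}\quad B(x_0,5r)\setminus\bigcup_{i\in J}B(z_i,s).$$
The added term has Laplacian at least $2\lambda$. Also $w(x_0)>1$, while $w\le1$ on $\partial B(x_0,5r)$. By (MP), $w(p)>1$ for some $j\in J$ and some $p\in\partial B(z_j,s)$.

Since $\operatorname{dist}(z_i,z_j)\ge|t_i-t_j|=6s|i-j|$, we have $\operatorname{dist}(p,z_i)\ge s(1+|i-j|)$ for every $i\in J$. Now (4) and (1) give
$$1-e^{-\varepsilon_0}\le\frac\varepsilon N\sum_{i\in J}\phi_{z_i}(p)\le\frac{2A\varepsilon}N\,(30N)^{d-2}\sum_{k=1}^{5N}k^{2-d}\le C\gamma\varepsilon .\qquad∎$$

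## Appendix. The form (T) of the three-ball inequality

This derivation is standard. The function $h(y,\tau)=u(y)e^{\sqrt\lambda\,\tau}$ is harmonic on $M\times\mathbb R$. Let $H(t)$ be the integral of $h^2$ over the geodesic sphere of radius $t$ about $(x,0)$, and put $q=\frac12\log H$.

The Garofalo–Lin theorem ([4]; see [8, §2] for this formulation) says that the frequency $\beta(t)=tq'(t)$ is positive and almost increasing:
$$\beta(t)\le2\beta(t')\qquad\text{for }0<t\le t'\le t_0(M,g).$$
Take $r_0\le t_0/2$. Comparing $\beta$ with $\beta(3r/2)$ and integrating against $dt/t$ gives, for $K\ge2$,
$$q(3r/2)-q(r/K)\le C\log K\cdot\bigl(q(2r)-q(3r/2)\bigr).\tag{5}$$

Since $\sqrt\lambda\,r\le1$, we have
$$q(t)\le m(x,t)+\tfrac d2\log t+C\qquad(0<t\le2r).$$
Since $H$ is increasing, the local $L^2$–$L^\infty$ estimate for $h$ [7, Theorem 8.17] gives
$$q(3r/2)\ge m(x,r)+\tfrac d2\log r-C.$$
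So the left side of (5) is at least $m(x,r)-m(x,r/K)-C$, and the last factor in (5) is at most $m(x,2r)-m(x,r)+C$. This gives (T).
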